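\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\def\cK{{\cal K}} \def\cM{{\cal M}} \def\cF{{\cal F}} \def\cL{{\cal L}}
\def\cD{{\cal D}} \def\cU{{\cal U}} \def\cV{{\cal V}} \def\cE{{\cal E}}
\def\hs{\mathfrak{hs}}
\def\nn{\nonumber}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf One-loop stabilization of the dilaton\\[1ex]
on cosmological backgrounds of the IKKT model}

\vskip 8mm
\textbf{Abstract}
\vskip 3mm
\begin{minipage}{14.3cm}
We study the late-time evolution of $k=-1$ FLRW backgrounds of the IKKT model
with a dynamical fuzzy sphere in the extra dimensions, keeping the one-loop
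vacuum energy without a slow-rolling expansion. This energy is negative for
every size of the matrices. The resulting equations have a nonlinearly stable
attractor with constant dilaton, $a(t)\sim\frac34 t$, and a hierarchy between the
Kaluza-Klein and Hubble scales which grows for all times. It attracts all
sufficiently late data of negative energy, and no solution with nonzero R charge
has a dilaton tending to zero. Higher loops are not parametrically suppressed on
the attractor, and we give a condition under which it survives them.
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

A theory in which spacetime is dynamical at the quantum level should explain why
the universe keeps expanding while its coupling constants stay fixed. This
question can be posed concretely in the Ishibashi-Kawai-Kitazawa-Tsuchiya (IKKT)
matrix model \cite{IKKT}, whose bosonic action is
\begin{align}
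 S_{\rm YM}=-\frac1{g^2}\Tr\,\cF_{AB}\cF^{AB},\qquad \cF^{AB}=i[T^A,T^B],
 \qquad A,B=0,\dots,9 .
 \label{action}
\end{align}
The covariant quantum spacetime $\cM^{3,1}$ of Ref.~\cite{SS} provides a
Friedmann-Lema\^itre-Robertson-Walker (FLRW) background with $k=-1$, on which an
Einstein-Hilbert term is induced at one loop if fuzzy extra dimensions $\cK$ are
present \cite{St23}. The gauge coupling is $g^2/\rho^2$, where $\rho$ is the dilaton.

The one-loop evolution of the backgrounds $T^a=\alpha(\eta)t^a$ was investigated
by Battista and Steinacker \cite{BS}. With the scale $m_\cK$ of $\cK$ frozen at
late times, they found $\alpha\sim e^{-\eta}$, so that the expansion stops and
$\rho\to0$. They also remarked that a constant dilaton would require
$\alpha\sim e^{-3\eta/4}$. The stabilization of $\cK$ on a fixed spacetime was
studied in Refs.~\cite{STr,MST}. Manta and Steinacker \cite{MS} solved the
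coupled classical problem for a rotating $\cK$, where the dilaton still decays,
and gave a scaling argument that quantum effects should produce
$m_\cK\propto\alpha\sim e^{-3\eta/4}$. A quantum stabilization of $\rho$ is also
anticipated in Ref.~\cite{St26a}. Most recently, the review \cite{St26b} reports
that the one-loop vacuum energy leads to a stable dilaton and UV/IR hierarchy
during a long epoch.\footnote{We rely on the summary statements of
Ref.~\cite{St26b}, and have not compared our derivation with its section 6.}
The exponent $-3/4$ and the idea that vacuum energy fixes the dilaton are due to
these works.

In the present paper, we derive this behavior from the equations of motion and
prove that it persists for infinite time. We change three things relative to
Ref.~\cite{BS}. The factor $\rho^{-2}$ in the vacuum energy is kept exactly;
its expansion in $\varepsilon=d\ln\alpha/d\eta$ misses a pole just where the
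classical solution ends up. The sign of the vacuum energy is computed, and it is
opposite to the one assumed there. Finally, $m_\cK$ remains dynamical. We find
that $m_\cK^4$ acts as a Lagrange multiplier which pins the dilaton, and that
\begin{align}
 \rho\to\rho_*,\qquad \alpha\sim e^{-3\eta/4},\qquad m_\cK\sim e^{-\eta/4},
 \qquad a(t)\sim\tfrac34\,t ,
 \label{summary}
\end{align}
with an explicit constant $\rho_*$. The law for $m_\cK$ differs from the one
proposed in Ref.~\cite{MS}, and no R charge is needed to support $\cK$. We prove
nonlinear stability, exhibit a large basin of attraction, and exclude a decaying
dilaton for all data with nonzero R charge. These are exact statements about the
effective Lagrangian \eqref{Lag} below. That Lagrangian rests on the
semiclassical and local one-loop approximations of Refs.~\cite{St23,BS}, whose
limitations are discussed in section~\ref{sec:conclusions}.

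\emph{Notations.} The signature is $(-,+,+,+)$. Indices $a,b,\mu,\nu$ run over
$0,\dots,3$, and $I,J$ over $4,\dots,9$. We set $\sigma=\sinh\eta>0$,
$\nu=1+\sigma^2$ and $\tau=\ln\sigma$. A prime denotes $d/d\sigma$, and a dot
$d/d\tau$.

\section{Geometrical structures}

In this section, we collect the geometry of the background in variables which
make the exact time dependence simple.

\subsection{The background $\cM^{3,1}\times\cK$}

In the semiclassical regime $[.,.]\sim i\{.,.\}$, the algebra of higher-spin
($\hs$) valued functions on $\cM^{3,1}$ is generated by $x^\mu$ and $t^\mu$,
subject to \cite{SS,BS}
\begin{align}
 &x\cdot x=-R^2\nu,\qquad t\cdot t=\tilde R^{-2}\nu,\qquad x\cdot t=0,\nn\\
 &\{t^a,x^\mu\}=\sigma\eta^{a\mu},\qquad \{\sigma,t^a\}=R^{-2}x^a,\qquad
 \{\sigma,x^\mu\}=\tilde R^2t^\mu,\qquad
 \{t^a,t^b\}=-\frac{\theta^{ab}}{\tilde R^2R^2},\nn\\
 &\theta^{ab}\theta_{ab}=2\tilde R^2R^2(1-\sigma^2),\qquad
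 \theta^{ab}x_at_b=-R^2\sigma\nu .
 \label{relations}
\end{align}
The trace becomes an integral with the measure
$\Omega=\sigma^{-1}d^4x=R^4\nu\,d\sigma\,d{\rm vol}(H^3)$, up to a constant which
we absorb in $g$. We take $\cK$ to be a fuzzy sphere,
\begin{align}
 T^a=\alpha(\sigma)\,t^a,\qquad T^{3+i}+iT^{6+i}=f(\sigma)J^i,\qquad i=1,2,3 .
 \label{background}
\end{align}
Here the $J^i$ generate the irreducible representation of $\mathfrak{su}(2)$ of
dimension $N\ge2$, with Casimir $C=(N^2-1)/4$. The modulus of the complex function
$f$ is the Kaluza-Klein scale $m_\cK$, and its phase describes an internal
rotation as in Ref.~\cite{MS}.

The background is invariant under $SO(3,1)\times SU(2)$, up to gauge
transformations. The only other invariant deformation,
$\delta T^a=\beta(\sigma)x^a$, is pure gauge \cite{BS}. It therefore suffices to
vary $\alpha$ and $f$.

\subsection{Frame, dilaton and metric}

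It is convenient to trade $\alpha$ for
\begin{align}
 w:=\alpha^2\nu=\tilde R^2\,T^aT_a .
\end{align}
The frame $E^{a\mu}=\{T^a,x^\mu\}=\alpha\sigma\eta^{a\mu}+\tilde R^2\alpha't^at^\mu$
has the eigenvalue $\alpha\sigma+\alpha'\nu=w'/(2\alpha)$ along $t^\mu$, and the
eigenvalue $\alpha\sigma$ in the three orthogonal directions. Although the frame
is $\hs$ valued, its determinant is thus a function of time only. The dilaton is
\begin{align}
 \rho^2=\sigma^{-1}|\det E|=\frac{\sigma^2}{2\nu}\,ww'
 =\alpha^4\sigma^3\,(1+\varepsilon\coth\eta),
 \label{dilaton}
\end{align}
where we work on the branch $w'>0$ which contains the undeformed background.
The effective metric in local normal coordinates was obtained in appendix B of
Ref.~\cite{BS}. In the present variables it reads
$G_{\mu\nu}=\frac12w'\eta_{\mu\nu}$, which is a $k=-1$ FLRW metric with
\begin{align}
 a^2=\tfrac12R^2\nu\,w',\qquad dt=a\,\frac{\sigma\,d\sigma}{\nu}.
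 \label{scale}
\end{align}

\section{Evaluation of the classical action}

Using Eq.~\eqref{relations}, the brackets of the background are
\begin{align}
 \{T^a,T^b\}=-\frac{\alpha^2\theta^{ab}}{\tilde R^2R^2}
 -\frac{\alpha\alpha'}{R^2}(x^at^b-t^ax^b),\qquad
 \{T^a,T^I\}=-\frac{\alpha}{R^2}\,x^a\,(T^I)' .
\end{align}
Squaring them and taking the trace over $\cK$ gives
\begin{align}
 \cF_{ab}\cF^{ab}&=\frac{2}{\tilde R^2R^2}
 \Big(\frac{w^2}{\nu^2}-\frac{w'^2}{4}\Big),\nn\\
 \tr\,\cF_{aI}\cF^{aI}&=-\frac{NC}{R^2}\,w|f'|^2,\qquad
 \tr\,\cF_{IJ}\cF^{IJ}=2NC|f|^4 .
\end{align}
Hence the action \eqref{action} becomes, with no late-time approximation,
\begin{align}
 S_{\rm YM}=\frac{2N}{g^2\tilde R^2R^2}\int\Omega\,
 \Big[\frac{w'^2}{4}-\frac{w^2}{\nu^2}+C\tilde R^2\,w|f'|^2
 -C\tilde R^2R^2|f|^4\Big].
 \label{SYM}
\end{align}

\section{One-loop effective action}

\subsection{Vacuum energy of $\cK$}

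Following Refs.~\cite{St23,BS}, we evaluate the one-loop trace locally, treating
$E^{a\mu}$ and $f$ as constant over the wavelengths in the loop. This is an
expansion in $\alpha^2/(R^2m_\cK^2)$. At leading order the $\hs$ modes are
degenerate and only contribute their number $n_\hs$. With $p^a=E^{a\mu}k_\mu$,
the trace over the modes on $\cM^{3,1}$ is
\begin{align}
 n_\hs\int\frac{d^4x\,d^4k}{(2\pi)^4}
 =n_\hs\int\frac{\Omega}{\rho^2}\int\frac{d^4p}{(2\pi)^4}.
\end{align}
Only $\det E$ enters, so this holds for any value of $\varepsilon$.

The modes on $\cK$ have masses $M^2=|f|^2\lambda$. In
appendix~\ref{app:sign} we list the eigenvalues $\lambda$ and check that
${\rm Str}\,\lambda^j=0$ for $j=0,\dots,3$. The Wick-rotated momentum integral is
then finite, and gives the Coleman-Weinberg expression \cite{CW}
${\rm Str}\,M^4\ln M^2/(64\pi^2)$. Therefore
\begin{align}
 S_{\rm vac}=\frac{B_N}{64\pi^2}\int\Omega\;n_\hs\,\frac{|f|^4}{\rho^2},\qquad
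 B_N:=-{\rm Str}\,\lambda^2\ln\lambda>0 .
 \label{Svac}
\end{align}
Positivity is proved in the same appendix for every $N\geq2$; for example,
$B_2=64\ln2-36\ln3$. In the notation of Ref.~\cite{BS} this means
$C_1=-n_\hs B_N/2<0$. The attractive sign is familiar from the leading $\cF^4$
interaction for fluxes of rank at most four \cite{IKKT,St15}, while
Eq.~\eqref{Svac} includes all orders in the flux of $\cK$.

The number $n_\hs$ is constant in Ref.~\cite{BS}, and this is our main case. It
was later pointed out that the $\hs$ cutoff evolves with time \cite{MSmin}. To see
how much this matters, we allow for
\begin{align}
 n_\hs=n_0\,\sigma^\kappa,\qquad \kappa\ge0 .
\end{align}

\subsection{Subleading contributions}
\label{sec:subleading}

The one-loop action is invariant under $T^A\to cT^A$, because the fluctuation
operators are homogeneous in $T^A$ and ${\rm Str}\,1=0$. Since $\rho^2\to c^4\rho^2$,
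every term multiplying $\Omega\rho^{-2}$ must be homogeneous of degree four in
$(m_\cK,\alpha)$. Besides $m_\cK^4$, the terms considered in Ref.~\cite{BS} then
scale as
\begin{align}
 \frac{m_\cK^2\alpha^2}{R^2},\qquad \frac{\alpha^4}{R^4},\qquad
 \frac{\alpha^8}{R^8m_\cK^4}.
 \label{subleading}
\end{align}
The first is the Einstein-Hilbert term. The other two are the vacuum terms with
coefficients $C_3$ and $C_2$. They appear in Ref.~\cite{BS} without the factors
$\alpha^4$ and $\alpha^8$, which scale invariance requires when $\alpha\ne1$.
We drop all three, and check in section~\ref{sec:cosmo} that they are small on
the solution.

\section{FLRW solution at one-loop level}

\subsection{Lagrangian and equations of motion}

Comparing the quartic terms in Eqs.~\eqref{SYM} and \eqref{Svac} singles out the
scale
\begin{align}
 \rho_*^2:=\frac{g^2n_0B_N}{32\pi^2N(N^2-1)} .
 \label{rhostar}
\end{align}
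From now on we measure $w$ in units of $\sqrt2\rho_*$ and $|f|^2$ in units of
$\sqrt2\rho_*/(\sqrt C\tilde RR)$, and define $q=\sqrt C\tilde R/R$ and
$\mu=\nu\sigma^{\kappa-2}$. Up to a constant factor,
$S_{\rm YM}+S_{\rm vac}=\int d\sigma\,\cL$ with
\begin{align}
 \boxed{\ \cL=\nu\Big[\frac{w'^2}{4}+q\,w|f'|^2-|f|^4h(r)\Big]-\frac{w^2}{\nu},
 \qquad r:=\frac{ww'}{\mu}=\frac{\rho^2}{\rho_*^2\sigma^\kappa}\ }
 \label{Lag}
\end{align}
and
\begin{align}
 h(r)=1-\frac1r .
 \label{h}
\end{align}
We keep $h$ general for the moment, and write $h_r,h_{rr}$ for its derivatives.

Taking $z=w^2/2$ as coordinate, with $p=-\partial\cL/\partial z'$, the
Euler-Lagrange equations are
\begin{subequations}
\label{EL}
\begin{align}
 p&=\nu\Big[\frac{|f|^4h_r}{\mu}-\frac{\mu r}{2w^2}\Big],\qquad
 p'=\frac{\nu}{w^2}\Big[\frac{w'^2}{2}-q\,w|f'|^2\Big]+\frac2\nu,
 \label{ELw}\\
 (q\nu wf')'&=-2\nu\,h(r)\,|f|^2f .
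 \label{ELf}
\end{align}
\end{subequations}
The R charge $\ell=q\nu w\,{\rm Im}(\bar ff')$ is conserved. We introduce the
scaling variables
\begin{align}
 \zeta=\frac{\sigma\mu}{w^2},\qquad Q=\frac{w^2p}{\nu\mu},\qquad
 X=|f|\sqrt{\frac w\mu},\qquad Y=\frac{\sqrt q\,w^{3/2}}{\mu}\,|f|' ,
\end{align}
in terms of which $\dot w/w=r\zeta$, and $r=r(X,Q)$ is determined by
\begin{align}
 X^4h_r(r)=Q+\frac r2 .
 \label{constraint}
\end{align}
For the one-loop function \eqref{h}, this has a unique solution $r>0$ whenever
$X>0$. With $\omega=\sqrt{\sigma\zeta/q}$ and
$\Lambda^2=\ell^2\sigma/(q\nu^2\mu^2\zeta)$, Eq.~\eqref{EL} is equivalent to
\begin{subequations}
\label{system}
\begin{align}
 \dot\zeta&=\zeta\Big(1+\frac{\dot\mu}{\mu}-2r\zeta\Big),\\
 \dot Q&=\Big(2r\zeta-\frac{\dot\nu}{\nu}-\frac{\dot\mu}{\mu}\Big)Q
 +\zeta\Big(\frac{r^2}{2}-Y^2-\frac{\Lambda^2}{X^2}\Big)
 +\frac{2\sigma^2}{\nu^2\zeta},\label{Qdot}\\
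 \dot X&=\omega Y+\frac12\Big(r\zeta-\frac{\dot\mu}{\mu}\Big)X,\\
 \dot Y&=-2\omega X^3h(r)+\frac{\omega\Lambda^2}{X^3}
 +\Big(\frac{r\zeta}{2}-\frac{\dot\nu}{\nu}-\frac{\dot\mu}{\mu}\Big)Y .
\end{align}
\end{subequations}
On compact sets with $\zeta,X>0$, we may replace $\dot\nu/\nu$ by $2$ and
$\dot\mu/\mu$ by $\kappa$, and drop $\Lambda$ and the last term of
Eq.~\eqref{Qdot}, with errors $O(\sigma^{-2})$. The frequency $\omega$ grows like
$\sqrt\sigma$, so that $(X,Y)$ are fast variables and $(\zeta,Q)$ are slow.

\subsection{Stabilization of the dilaton and of $\cK$}

A stationary regime with $X\neq0$ requires the terms proportional to $\omega$ to
vanish, i.e.\ $Y=0$ and $h(r)=0$. Thus it is the equation for $f$ which fixes the
dilaton, at $r=1$. The slow equations then determine $\zeta$ and $Q$, and
Eq.~\eqref{constraint} gives the size of $\cK$:
\begin{align}
 r=1,\qquad \zeta_*=\frac{1+\kappa}{2},\qquad Q_*=\frac{1+\kappa}{4},\qquad
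 X_*^4=\frac{3+\kappa}{4h_r(1)},\qquad Y_*=0 .
 \label{fixed}
\end{align}
The negative sign of the vacuum energy is what makes this possible: it gives $h$
a zero, with $h_r(1)>0$. The following three statements are our main results.

\paragraph{(A) Nonlinear stability.}
{\em Let $\kappa\geq0$, and let $h$ be smooth near $r=1$ with
\begin{align}
 h(1)=0,\qquad h_r(1)>0,\qquad (3+\kappa)\,h_{rr}(1)<2h_r(1).
 \label{conditions}
\end{align}
There are a neighborhood $\cU$ of the point \eqref{fixed} and, for each $\ell$, a
time $\sigma_0$ such that every solution lying in $\cU$ at some
$\sigma\ge\sigma_0$ exists for all later times and converges to that point, with
deviations $O(\sigma^{-1/2})$.}

The function \eqref{h} satisfies these conditions for all $\kappa$, since
$h_r(1)=1$ and $h_{rr}(1)=-2$. The proof uses an explicit Lyapunov function, and
is given in appendix~\ref{app:stability}.

\paragraph{(B) Basin of attraction.}
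For $\kappa=0$ and $h=1-1/r$, the energy associated with $\cL$ is
\begin{align}
 \cE=\nu\Big[\frac{w'^2}{4}+qw|f'|^2+|f|^4\Big(1-\frac2r\Big)\Big]+\frac{w^2}{\nu}
 =-\frac{\nu\mu^2}{w^2}\big[n+O(\sigma^{-2})\big],
 \label{energy}
\end{align}
where $n:=2X^4/r-X^4-r^2/4-Y^2$. Let $\cD=\{\zeta>0,\,X>0,\,n>0\}$ be the region
of negative energy.
{\em For each $\ell$ and each compact subset of $\cD$ there is a time $\sigma_1$
such that every solution lying in this subset at some $\sigma\ge\sigma_1$
converges to the point \eqref{fixed}.}

This covers data far from the fixed point, with large oscillations of the dilaton
and of $\cK$. It is proved in appendix~\ref{app:basin}.

\paragraph{(C) No decay of the dilaton.}
{\em For $\kappa=0$ and $h=1-1/r$, every solution with $\ell\ne0$ and initial data
$w,w'>0$ exists for all later times, keeps $w'>0$ and $f\neq0$, and satisfies}
\begin{align}
 \limsup_{\sigma\to\infty}\rho\ \geq\ \rho_* .
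\end{align}
No condition on the size of the data or on the initial time is needed here; see
appendix~\ref{app:global}. In particular, the decay $\rho\to0$ of the classical
rotating solutions of Ref.~\cite{MS} cannot continue once the term \eqref{Svac} is
included.

\subsection{Late-time cosmology}
\label{sec:cosmo}

We now translate Eq.~\eqref{fixed} back to geometry. From $\zeta\to\zeta_*$ and
$r\to1$ we obtain $w^2\simeq2\sigma^{1+\kappa}/(1+\kappa)$ and
$w'\simeq\sigma^\kappa/w$. Then Eq.~\eqref{scale} gives
$a\propto\sigma^{(3+\kappa)/4}$, and $dt\simeq a\,d\tau$ can be integrated. Up to
relative corrections $O(\sigma^{-1/2})$,
\begin{align}
 \boxed{\ \rho^2\simeq\rho_*^2\,\sigma^\kappa,\qquad
 \alpha\propto\sigma^{\frac{\kappa-3}{4}},\qquad
 m_\cK\propto\sigma^{\frac{\kappa-1}{4}},\qquad
 a(t)\simeq\frac{3+\kappa}{4}\,t\ }
 \label{result}
\end{align}
For constant $n_\hs$ this is Eq.~\eqref{summary}. If $n_\hs$ grows, the quantity
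held fixed is $g^2n_\hs/\rho^2$. The expansion remains linear, and the gauge
coupling decreases.

\paragraph{Hierarchy of scales.}
For the one-loop function \eqref{h}, and in the original units,
\begin{align}
 \frac{R^2m_\cK^2}{\alpha^2}=\frac{\nu\zeta X^2}{q\sigma}
 \simeq\frac{(1+\kappa)\sqrt{3+\kappa}}{4q}\,\sigma,\qquad
 \frac{T^IT_I}{T^aT_a}=\frac{q\zeta X^2}{\sigma}\to0 .
 \label{hierarchy}
\end{align}
The Kaluza-Klein scale therefore separates more and more from the cosmic curvature
scale, while $\cK$ becomes small compared with the spacetime brane. For $\kappa=0$,
the three terms \eqref{subleading} are suppressed relative to $m_\cK^4$ by
$\sigma^{-1}$, $\sigma^{-2}$ and $\sigma^{-4}$. The local approximation thus
improves with time.

The Newton constant $G_N\propto\rho^2/m_\cK^2$ \cite{St23} grows like $t^{2/3}$
for $\kappa=0$, when measured with the metric $G_{\mu\nu}$. The Kaluza-Klein masses
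$m_\cK/\rho$ are constant in Planck units, and so is the gauge coupling. In the
rescaled metric $G_{\mu\nu}/G_N$, the scale factor is $a_E\propto\sigma^{1/2}$,
hence $a_E\simeq t_E/2$.

\paragraph{Comparison with the scaling $m_\cK\propto\alpha$.}
The proposal of Ref.~\cite{MS} has constant $r$ and
$f\propto\sigma^{-3/4+i\omega_0}$, so that $R^2m_\cK^2/\alpha^2$ is constant. It
does not solve Eq.~\eqref{EL} with $\kappa=0$. Indeed it has $X,Y,\Lambda/X\to0$
and $r\zeta\to\frac12$, which by Eq.~\eqref{constraint} means $Q\to-r/2$. But then
Eq.~\eqref{Qdot} gives $\dot Q\to3r/4\neq0$, a contradiction. To drive the
expansion, the flux of $\cK$ must be comparable to the flux on spacetime,
$|f|^4\simeq\frac34w'^2$.

\section{Discussion and conclusions}
\label{sec:conclusions}

The late-time problem found in Ref.~\cite{BS} is resolved within the one-loop
action itself. When the dilaton falls below $\rho_*$, the quartic potential of
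$\cK$ turns negative and $\cK$ grows. Its vacuum energy then pushes $w'$, and with
it the dilaton, back up. The outcome is a linearly expanding universe with a fixed
gauge coupling and a growing hierarchy, reached from an open set of initial data
and without a mass term or a tuned R charge.

The most important limitation is the loop expansion. At $\rho=\rho_*$ the
tree-level and one-loop potentials of $\cK$ cancel, so higher loops are not
parametrically small. The off-shell one-loop potential also refers to the standard
background gauge. In the local approximation, scale invariance implies that higher
loops only change the function $h$ in the potential, and statement (A) applies to
any $h$ obeying Eq.~\eqref{conditions}. Whether the exact $h$ has such a zero is
open. It should not be taken for granted, since the exact energy of
supersymmetric Yang-Mills theory on flat space is non-negative.

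Next, the omitted derivative terms are small on the slowly varying solution, but
need not be small for the oscillation around it, whose frequency is of the order
of the lowest Kaluza-Klein mass. Our stability statements refer to the tree-level
kinetic terms in Eq.~\eqref{Lag}, and to perturbations preserving
$SO(3,1)\times SU(2)$. The power law for $n_\hs$ is an assumption; a first-principles
treatment of the $\hs$ tower would determine $\kappa$, and could enhance the terms
\eqref{subleading}.

Finally, for data of positive energy or at early times we have proved only (C),
and not convergence to the attractor. A proof would have to control trajectories
on which $\cK$ repeatedly shrinks almost to a point.

\appendix
\numberwithin{equation}{section}

\section{Spectrum and sign of the vacuum energy}
\label{app:sign}

In the background gauge, the Euclidean one-loop action is \cite{IKKT}
\begin{align}
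 \Gamma=\tfrac12\Tr\ln\big(\Box\,\delta_{AB}+2[[T_A,T_B],.]\big)
 -\tfrac14\Tr\ln\big(\Gamma^A[T_A,.]\big)^2-\Tr\ln\Box ,
\end{align}
with $\Box=[T^A,[T_A,.]]$ and 16-component spinors. An $SO(6)$ rotation makes a
constant $f$ real. Let $L^i=[J^i,.]$, and consider the modes with angular momentum
$l=1,\dots,N-1$; those with $l=0$ are massless and do not contribute. In units of
$|f|^2$, and counting a real boson with weight one, the mass operators are as
follows.
\begin{itemize}
\item The three directions of the sphere give $L^2-2S\cdot L$, with $S$ the spin 1
generators. Here $S\cdot L=l,-1,-l-1$, with multiplicities $2l+3,2l+1,2l-1$.
\item The other seven directions and the ghosts give $L^2$, with net weight $7-2=5$.
\item The fermions give $(2s\cdot L)^2$ with weight $-4$, with $s$ the spin
$\frac12$ generators. Here $2s\cdot L=l,-l-1$, with multiplicities $2l+2,2l$.
\end{itemize}
In increasing order, the eigenvalues and their weights $d_\lambda$ are
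\begin{align}
 \begin{array}{c|cccccc}
 \lambda& l(l-1)& l^2& l(l+1)& l^2+l+2&(l+1)^2&(l+1)(l+2)\\ \hline
 d_\lambda&2l+3&-8(l+1)&5(2l+1)&2l+1&-8l&2l-1
 \end{array}
\end{align}
For $j=0,1,2,3$, the sums $\sum|d_\lambda|\,(\lambda-l(l+1))^j$ over bosons and over
fermions both take the values
\begin{align}
 8(2l+1),\qquad 0,\qquad 8l(l+1)(2l+1),\qquad 8l(l+1)(2l+1).
\end{align}
Hence $\sum d_\lambda\pi(\lambda)=0$ for every cubic polynomial $\pi$.

To fix the sign we use the sign-change argument of Karlin and Novikoff \cite{KN}.
The weights form five consecutive groups with signs $+,-,+,-,+$. This is also true
for $l=1$, where two eigenvalues merge at $\lambda=4$ with net weight $-5$. Choose
points $c_1<\dots<c_4$ separating the groups, and let $\pi$ interpolate
$\phi(\lambda)=\lambda^2\ln\lambda$ at these points. The fourth derivative of
$\phi$ is $-2/\lambda^2$, so for each eigenvalue there is a $\lambda_0>0$ with
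\begin{align}
 \phi(\lambda)-\pi(\lambda)=-\frac{1}{12\lambda_0^2}\prod_{i=1}^4(\lambda-c_i).
\end{align}
The product has the sign of $d_\lambda$. Therefore
$\sum d_\lambda\phi(\lambda)=\sum d_\lambda(\phi-\pi)(\lambda)<0$ for each $l$, and
summing over $l$ gives $B_N>0$.

\section{Nonlinear stability}
\label{app:stability}

Here we prove (A). Write $y=(\zeta,Q)$ and
\begin{align}
 X_0(Q)=\Big(\frac{Q+1/2}{h_r(1)}\Big)^{1/4},\qquad \xi=X-X_0(Q).
\end{align}
The last condition in Eq.~\eqref{conditions} says that $X_*^4h_{rr}(1)<\frac12$.
By the implicit function theorem, Eq.~\eqref{constraint} defines a smooth function
$r(\xi,Q)$ near the fixed point, with $r=1$ and $\partial_\xi r>0$ at $\xi=0$. Hence
\begin{align}
 W(\xi,Q):=\int_0^\xi4X^3h(r)\,d\xi
\end{align}
has a nondegenerate minimum $W=0$ at $\xi=0$. It satisfies
$\xi W_\xi=2W+O(\xi^3)$ and $W_Q=O(\xi^2)$.

Using $dX_0/dQ=X_0/(4Q+2)$ and $r-r^2/2=\frac12-\frac12(r-1)^2$,
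Eq.~\eqref{system} gives
\begin{align}
 \dot\xi=\omega Y+\beta(y)+\tfrac12(r\zeta-\kappa)\xi+O(\xi^2+Y^2+\sigma^{-2}),
 \qquad \beta=X_0\,\frac{\zeta/2-\kappa+(2-\kappa)Q}{4Q+2}.
\end{align}
We remove the drift by setting $P=Y+\beta/\omega$. Let $\Delta=|\xi|+|P|$, and work
in the region $|y-y_*|+\Delta\le\delta$, $\sigma^{-1/2}\le\delta$. There
$\dot y=O(\delta)$ and $\dot\omega/\omega=O(1)$, so that
\begin{align}
 \dot\xi&=\omega P+b_1\xi+O(\delta\Delta+\sigma^{-1/2}),
 & b_1&=\tfrac14(1-\kappa),\nn\\
 \dot P&=-\tfrac12\omega W_\xi+b_2P+O(\delta\Delta+\sigma^{-1/2}),
 & b_2&=-\tfrac14(7+3\kappa).
\end{align}
Up to errors $O(\delta\Delta^2+\sigma^{-1/2}\Delta)$, it follows that
\begin{align}
 \frac{d}{d\tau}(P^2+W)=2b_2P^2+2b_1W,\qquad
 \frac{d}{d\tau}\frac{\xi P}{\omega}=P^2-W .
\end{align}
The function $\cV=P^2+W+(b_1-b_2)\,\xi P/\omega$ is comparable to $\Delta^2$ for
small $\delta$. Since $b_1+b_2=-\frac32-\kappa$, it obeys
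\begin{align}
 \dot\cV=-\big(\tfrac32+\kappa\big)\cV+O\big(\delta\,\cV+\sigma^{-1/2}\sqrt\cV\big).
\end{align}
For small $\delta$ this gives
$\frac{d}{d\tau}\sqrt\cV\le-\frac23\sqrt\cV+c\,e^{-\tau/2}$. Starting at a time
$\tau_0$, and with constants $c$ independent of $\tau_0$,
\begin{align}
 \Delta(\tau)\le c\,\Delta(\tau_0)\,e^{-2(\tau-\tau_0)/3}+c\,e^{-\tau/2}.
 \label{fastbound}
\end{align}

The slow variables satisfy
$\dot y=M(y-y_*)+O(\delta|y-y_*|+\Delta+\sigma^{-1})$, where $M$ is triangular with
eigenvalues $-(1+\kappa)$ and $-1$. Choose a norm in which $e^{M\tau}$ contracts at
the rate $3/4$. For small $\delta$ the nonlinear term lowers this rate to no less
than $2/3$, and Gronwall's inequality with Eq.~\eqref{fastbound} yields
\begin{align}
 |y-y_*|+\Delta\le c\,\big(|y-y_*|+\Delta\big)\big|_{\tau_0}\,e^{-(\tau-\tau_0)/2}
 +c\,e^{-\tau/2}.
\end{align}
If the initial deviation is small enough and $\tau_0$ is large enough, the right
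side is less than $\delta$. The solution then never leaves the region, and the
estimate holds for all $\tau\geq\tau_0$. This proves (A).

\section{Initial data with negative energy}
\label{app:basin}

Here we prove (B) by averaging over the fast oscillation, cf.\ Ref.~\cite{AKN}.
For $h=1-1/r$, Eq.~\eqref{constraint} reads $X^4=r^2(Q+r/2)$, and
\begin{align}
 W=X^4\Big(1-\frac1r\Big)-Q(r-1)-\frac{r^2-1}{4}
 =(r-1)^2\Big(Q+\frac14+\frac r2\Big).
\end{align}
The first expression is stationary in $r$. Viewing $W$ now as a function of
$(X,Q)$, we thus have $W_X=4X^3(1-1/r)$ and $W_Q=1-r$. The energy of the fast
motion is $e=Y^2+W\geq0$, and $n=Q+\frac14-e$. On $\cD$ it follows that
\begin{align}
 Q>-\tfrac14,\qquad r<2,\qquad n\le 2X^4/r\le2X^2\sqrt{Q+1}.
 \label{Dbounds}
\end{align}
Since $r$ increases with $X$, the potential $W$ has a single, nondegenerate
minimum. By Eq.~\eqref{Dbounds}, the level sets of $e$ in $\cD$ are closed curves
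in the half-plane $X>0$, or a point if $e=0$. They are the orbits of
$dX/ds=Y$, $dY/ds=-W_X/2$, and $\av{\cdot}$ will denote the average over such an
orbit.

\paragraph{Averaged equations.}
The terms containing $\omega$ cancel in $\dot n$. Up to $O(\sigma^{-2})$,
\begin{align}
 \dot\zeta=\zeta(1-2r\zeta),\qquad
 \dot Q=(2r\zeta-2)Q+\zeta\Big(\frac{r^2}{2}-Y^2\Big),\qquad
 \dot n=2r\zeta n+4Y^2-2rQ .
 \label{slow}
\end{align}
Consider a sequence of solutions with initial times tending to infinity and data
in a compact subset of $\cD$, and measure $\tau$ from the initial time. As long as
they stay in a compact subset, the functions $(\zeta,Q,n)$ are uniformly Lipschitz,
so a subsequence converges locally uniformly. The periods in $s$ are bounded there,
and during one period $(X,Y)$ follows the frozen orbit up to $O(1/\omega)$. The
limit therefore solves Eq.~\eqref{slow} with the right sides averaged. We show
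that every solution of this averaged system tends to the fixed point.

\paragraph{Invariance of $\cD$.}
The virial identity $\av{d(XY)/ds}=0$ reads $\av{Y^2}=2\av{X^4(1-1/r)}$. Together
with $rQ=X^4/r-r^2/2$ and the definition of $n$, it gives
\begin{align}
 2n-2Q\av r=\av{r^2/2-3Y^2}.
 \label{virial}
\end{align}
The averaged equations then imply
\begin{align}
 \frac{d}{d\tau}\big(e^\tau\zeta n\big)=e^\tau\zeta\,\av{r^2/2+Y^2}>0,\qquad
 \frac{d}{d\tau}\frac1\zeta=-\frac1\zeta+2\av r .
 \label{monotone}
\end{align}
Since $0<r<2$, the variable $\zeta$ stays above a positive constant and grows at
most like $e^\tau$. Also $\dot Q\le(4\zeta+2)|Q|+2\zeta$. Hence the solution remains
in a compact subset of $\cD$ on every finite time interval.

\paragraph{Decay of the oscillation.}
Let $A(e,Q)=2\int\sqrt{e-W}\,dX$ be the area enclosed by the orbit. For $e>0$ it
satisfies $A_Q=\av{r-1}A_e$ and $A=2\av{Y^2}A_e$. Using $\dot e=\dot Q-\dot n$ and
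Eq.~\eqref{virial},
\begin{align}
 \frac{\dot A}{A_e}=\av r\dot Q-\dot n
 =\zeta\av r\,\av{2rQ-2n+r^2/2-Y^2}-4\av{Y^2}
 =\big(2\zeta\av r-4\big)\av{Y^2}.
\end{align}
Thus $\dot A=(\zeta\av r-2)A$, so that $e^{3\tau/2}\zeta^{1/2}A$ is constant and
$A\to0$.

To convert this into a bound on $e$, put $\delta^2=e/(2Q+5/2)<1$. For
$1\le r\le1+\delta$ we have $W\le e/2$, and $X=r^{1/2}(Q+r/2)^{1/4}$ covers an
interval of length at least $\frac\delta3(Q+\frac12)^{1/4}$. The orbit encloses the
rectangle over this interval with $Y^2\le e/2$. Since
$Q+\frac54\le4(Q+\frac12)$, we obtain
\begin{align}
 e\le6A\,(Q+\tfrac12)^{1/4}.
\end{align}
Moreover $Q+\frac14+\frac r2\geq\max(\frac14,Q+\frac14)\geq\frac12(Q+\frac12)$,
which gives $(r-1)^2\le12A\,(Q+\frac12)^{-3/4}\to0$ uniformly along the orbit.
Then $\zeta\to\frac12$ by Eq.~\eqref{monotone}, and
$\dot Q=-Q+\frac14+o(1)(1+|Q|)$. Hence $Q\to\frac14$ and $e\to0$.

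Finally, if (B) were false, there would be a sequence of solutions as above, none
of which enters $\cU$. But its limit reaches the interior of $\cU$ in a finite
time, and so do all sufficiently late members of the subsequence. This
contradiction proves (B).

\section{Global existence and lower bound on the dilaton}
\label{app:global}

Here we prove (C). Set $U=|f|^4$ and $K=qw|f'|^2$, and note that
\begin{align}
 K\geq\frac{\ell^2}{q\nu^2w|f|^2}.
 \label{centrifugal}
\end{align}
As long as the solution exists, $w$ increases and is therefore bounded below.

\paragraph{Global existence.}
Combining Eqs.~\eqref{energy} and \eqref{ELw}, define
\begin{align}
 F:=\cE+2\mu p+\frac{5\nu\mu^2}{4w^2}
 =\nu\Big[K+U\Big(1-\frac2r+\frac2{r^2}\Big)
 +\frac{\mu^2(r^2-4r+5)}{4w^2}\Big]+\frac{w^2}{\nu}.
\end{align}
Both quadratic polynomials are strictly positive. On a bounded interval of
$\sigma$, a constant times $F$ therefore dominates each of
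\begin{align}
 K,\quad U,\quad U/r,\quad U/r^2,\quad (1+r^2)/w^2,\quad w^2,\quad 1 .
\end{align}
By $\cE'=-\partial_\sigma\cL$, Eq.~\eqref{ELw} and $w'=\mu r/w$, each term of $F'$
is bounded by a constant times one of these. Hence $|F'|\le cF$, and $F$ stays
finite. This bounds $w,r,|f|$ and $|f'|$ from above. Then Eq.~\eqref{centrifugal}
bounds $|f|$ from below, and the bound on $U/r^2$ bounds $r$ from below. The
solution stays in a compact set on which the equations are regular, and can be
continued for all times.

\paragraph{Lower bound.}
Suppose that $r\le\theta<1$ at all late times. Then $(w^2)'=2\mu r$ gives
$w\le c\sqrt\sigma$. By Eq.~\eqref{ELf}, the function $I=q\nu w|f||f|'$ satisfies
\begin{align}
 I'=\nu K+2\nu U\Big(\frac1r-1\Big)
 \geq c\,\big(\sigma^{-5/2}|f|^{-2}+\sigma^2|f|^4\big)\geq\frac{c'}{\sigma},
\end{align}
with positive constants $c,c'$. We have used Eq.~\eqref{centrifugal} and the
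inequality $u+v\geq u^{2/3}v^{1/3}$. Thus $I\to\infty$, so $|f|$ eventually
increases and stays above a positive constant. The same estimate now gives
$I\geq c\,\sigma^3$. Therefore $(|f|^2)'=2I/(q\nu w)\geq c\,\sigma^{1/2}$, and
$U\geq c\,\sigma^3$.

On the other hand, Eq.~\eqref{ELw} with $r<1$ gives $p'\le c\,\sigma^2$, whence
\begin{align}
 U=\frac{\mu r^2p}{\nu}+\frac{\mu^2r^3}{2w^2}\le c\,\sigma .
\end{align}
These bounds are incompatible. Hence $\limsup r\geq1$, which proves (C).

\end{document}
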